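\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Kcal}{\mathcal{K}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Randomized $k$-server in polynomial time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coester and Cosson showed that the $k$-server problem on hierarchically separated trees has an $O(\log^2k)$-competitive algorithm that runs in polynomial time and uses $O(\log k)$ random bits in total. Their proof imports a Lagrangian analysis of a fractional algorithm and a rounding scheme, and joins them by a five-step discretization. We give a short proof whose only external ingredient is the ellipsoid method. The fractional algorithm is analyzed by comparing a projection with an explicit test point, the discretization is an independent counter on each edge, and the rounding exchanges at most one pair of tokens per move. The proof covers all ultrametrics and uses $\lceil\log_2k\rceil$ random bits, which is optimal up to an additive $O(\log\log k)$.
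\end{abstract}

\section{Introduction}

Hierarchically separated trees (HSTs) have long been the main setting for randomized $k$-server algorithms. The competitive ratio $O(\log^2k)$ was reached on them in \cite{BCLLM18} by a continuous dynamics, and in \cite{BGMN19} by a sequence of convex programs. Coester and Cosson \cite{CC26} then achieved this ratio with polynomial time per request and $O(\log k)$ random bits overall. A reader who wants to verify their theorem in full needs, besides their paper, the analysis of \cite{BGMN19} and the rounding of \cite{BBMN15}. The purpose of this paper is to prove it from first principles in a few pages.

\textit{$k$-server problem.} We are given an $n$-point metric space and an initial \emph{configuration} $\Ccal(0)$, that is, a set of $k$ points occupied by servers. Requests $\rho(1),\rho(2),\dots$ arrive one by one. After seeing $\rho(t)$, an online algorithm moves to a configuration $\Ccal(t)\ni\rho(t)$ and pays the distance traveled by its servers. We assume $2\le k<n$, the other cases being trivial.

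\textit{Competitive analysis.} Let $\OPT$ be the least cost of serving the request sequence when it is known in advance. A randomized algorithm is $c$-competitive if its expected cost on every fixed sequence is at most $c\cdot\OPT+c_0$, with $c_0$ independent of the sequence. It is \emph{barely random} if the number of random bits it uses is also bounded independently of the sequence.

\paragraph{Main result.} Theorem~\ref{th:main} below contains the main theorem of \cite{CC26}, and its proof uses no earlier result on online algorithms. It is also slightly stronger: the separation $\tau\ge10$ is not needed, and the algorithm is a uniform mixture of fewer than $2k$ deterministic algorithms, where \cite{CC26} uses at least $2k^2+k$.

\subsection{Previous work}

The problem and the lazy simulation that ends our proof go back to \cite{MMS90}. Bansal, Buchbinder, M\k{a}dry and Naor \cite{BBMN15} obtained the first polylogarithmic ratio on all finite metrics. They round fractional solutions by keeping all configurations \emph{balanced} and repairing violations through exchanges. Section~\ref{sec:colors} is a version of their argument for moves along a single edge.

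Bubeck, Cohen, Lee, Lee and M\k{a}dry \cite{BCLLM18} introduced the anti-server polytope, the multiscale entropy and the use of a small surplus of server mass. The logarithmic depth potential and the comparison of siblings in Lemma~\ref{lem:depth} are also theirs. Buchbinder, Gupta, Molinaro and Naor \cite{BGMN19} replaced the continuous dynamics by one Bregman projection per request. Our fractional algorithm is theirs up to normalization, and Lemma~\ref{lem:conserve} corresponds to their Flow Lemma.

From \cite{CC26} we take the overall plan, the use of hysteresis and of the ellipsoid method, and the idea of absorbing numerical errors by skipping requests that are already served. Viewing a fractional solution as a team of agents, here called tokens, also appears there and in \cite{CM24}. Barely random algorithms originate in \cite{RWS94}; for paging, see \cite{BKKKM09,KK11}.

A recent preprint \cite{OAI26a} gives the ratio $O(\log^2k)$ on all metrics, through a different tree allocation and a balanced rounding that allows mass on inner nodes. It makes no claim on running time. The implementation in \cite{OAI26b} has a time per request that grows with the request counter, and it keeps drawing random bits. Neither paper yields the theorem considered here.

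\subsection{Preliminaries}

We write $a^+=\max\{a,0\}$.

\paragraph{Computational model.} As in \cite{CC26}, distances are integers and $D$ is the diameter. \emph{Polynomial time} means polynomial in $n$ and $\log D$, however many requests have been served.

\paragraph{Trees.} For $\tau\ge1$, a $\tau$-HST metric is the path metric $d$ on the leaves of a rooted tree in which all leaves have equal depth and edge weights shrink by a factor $\tau$ along every downward path. It satisfies $d\le d'\le2d$ for an ultrametric $d'$: let $d'(a,b)$ be twice the larger of the distances from $a$ and $b$ to their lowest common ancestor. We use only the existence of $d'$, which is trivial when $d$ is itself an ultrametric.

We replace the metric by a convenient tree. Let $H=\lfloor\log_2D\rfloor+1$, so that $D<2^H\le2D$. For $0\le j\le H$, the nodes of \emph{level} $j$ are the connected components of the graph joining points at distance less than $2^j$. The parent $p(u)$ of $u$ is the node of the next level that contains it. A node $u$ of level $j$ has weight $w_u=2^j$, which is also the length of the edge to its parent. If two distinct points have their lowest common ancestor at level $j$, then their distance lies in $[2^{j-1},2^{j+1})$, where the upper bound follows from the ultrametric inequality for $d'$. Their tree distance is $2(2^j-1)$. So we lose only a constant factor by working in this tree, and we do so from now on.

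Let $V$ be the set of nodes, $r$ the root, $C_u$ the children of $u$, and $L_u$ the leaves below $u$. We have $|V|\le n(H+1)$, and $u$ is at distance $w_u-1$ from each leaf in $L_u$. For $a\in\R^V$, put $\|a\|=\sum_{u\ne r}w_u|a_u|$.

\paragraph{Measures and tokens.} A \emph{leaf measure of mass $N$} is a vector $z\in\R_{\ge0}^V$ with $z_r=N$ and $z_u=\sum_{v\in C_u}z_v$ for all inner nodes $u$. Every level then carries mass $N$, so
\begin{equation}\label{eq:levels}
\|z\|=N(2^H-1)\le2ND .
\end{equation}
We write $\bar z$ for the vector with entries $\bar z_u=(z_u-1)^+$. A \emph{token} is an object that sits on a node, inner or not, and moves along edges. We denote by $h_u$ the number of tokens in the subtree rooted at $u$. One server will correspond to $M=\Theta(k)$ units of mass, and one unit of mass to about one token.

\subsection{Why a short proof is possible}

Three observations shorten the argument. As far as we know, they are new in this context.

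First, the analysis of \cite{BGMN19} follows Lagrange multipliers from level to level. But the constraints at inner nodes are homogeneous, and they survive if each node's variables are multiplied by a factor that grows with depth. Adding such a rescaled copy of the online solution to the offline solution gives a feasible test point. First-order optimality against this point is all the analysis needs (Lemma~\ref{lem:test}).

Second, the hysteresis step of \cite{CC26} minimizes a transport cost over the whole tree, and four further transformations surround it. We let each edge run its own lazy counter, the classical play operator \cite{KP89}. The counters turn out never to conflict (Section~\ref{sec:tokens}).

Third, surplus mass is removed in \cite{BCLLM18,CC26} by a nonlinear map, followed by a conversion back to leaf measures. We keep the surplus. After rounding, some configurations have $k$ servers and the others have $k+1$, and we sample only among the former.

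\subsection{Exposition of the results and outline}

\begin{theorem}\label{th:main}
On every $\tau$-HST metric with $\tau\ge1$, and on every ultrametric, there is an $O(\log^2k)$-competitive randomized $k$-server algorithm that serves each request in time polynomial in $n$ and $\log D$. It draws $\lceil\log_2k\rceil$ random bits at the start and none afterwards.
\end{theorem}

The two consequences drawn in \cite{CC26} follow as they do there. For the first, sample in polynomial time a dominating HST metric of expected stretch $O(\log n)$ \cite{FRT04}. For the second, let the advice be the best value of the random bits.

\begin{corollary}
Every $n$-point metric has a polynomial-time $O(\log n\log^2k)$-competitive randomized algorithm. Every HST metric has an $O(\log^2k)$-competitive deterministic algorithm with $\lceil\log_2k\rceil$ bits of advice.
\end{corollary}

The theorem is the composition of three deterministic online procedures. The first produces fractional solutions, at the price of an additive error per request.

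\begin{restatable}[Fractional algorithm]{proposition}{propFrac}\label{prop:frac}
Let $2\le M\le8k$ be an integer. In polynomial time per request, one can maintain rational leaf measures $z(0),z(1),\dots$ of mass $kM$ such that $z_{\rho(t)}(t)\ge M-1$ for all $t\ge1$ and, on every sequence of $T$ requests,
\[
\sum_{t=1}^T\|\bar z(t)-\bar z(t-1)\|\le O(M\log^2k)\,(\OPT+kD)+\frac T2 .
\]
\end{restatable}

The second follows these measures with tokens, and the third splits the tokens into configurations.

\begin{restatable}[Measures to tokens]{proposition}{propTokens}\label{prop:tokens}
Let $z(0),\dots,z(T)$ be leaf measures of integer mass $N$, revealed online. One can move $N$ tokens, initially at the root, so that $h_u>z_u(t)-2$ for all $u$ after each step $t\ge1$. Each step makes at most $N$ moves per edge, and the total distance traveled is at most
\[
2ND+\sum_{t=1}^T\|\bar z(t)-\bar z(t-1)\| .
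\]
\end{restatable}

Suppose each token has one of $m$ colors, which never changes. Let $h_u^i$ count the tokens of color $i$ in the subtree of $u$. We call $u$ \emph{balanced} if $|h_u^i-h_u^j|\le1$ for all colors $i,j$.

\begin{restatable}[Tokens to colors]{proposition}{propColors}\label{prop:colors}
Suppose all nodes are balanced. Let a token move along the edge between $v$ and $p(v)$, in either direction. Then all nodes can be made balanced again by exchanging the positions of at most one pair of tokens. The pair is found by two walks down the tree, and its tokens travel at most $8w_v$ in total.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set
\[
b=\lceil\log_2k\rceil,\qquad m=2^b+2k,\qquad M=m+2\le4\cdot2^b\le8k .
\]
Place $kM=km+2k$ tokens at the root. Give $k$ tokens to each of $2^b$ colors, and $k+1$ tokens to each of the other $2k$ colors. All nodes are balanced.

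If the requested leaf already holds at least $m$ tokens, no token moves. Otherwise we forward the request to Proposition~\ref{prop:frac} and follow the new measure using Proposition~\ref{prop:tokens}. After every move we rebalance by Proposition~\ref{prop:colors}, which does not affect the numbers $h_u$. The leaf then holds more than $M-3$ tokens, hence at least $m$. In both cases, being balanced, it holds a token of every color.

Let $K$ be the distance traveled in the moves of Proposition~\ref{prop:tokens}. Each forwarded request causes a move, of length at least $1$, so at most $K$ requests are forwarded. They form a subsequence, whose offline cost is at most $\OPT$. Therefore
\[
K\le O(M\log^2k)(\OPT+kD)+K/2,\qquad\text{so}\qquad K\le O(M\log^2k)(\OPT+kD).
\]
Including exchanges, the tokens travel at most $9K$.

At the start, use $b$ random bits to choose uniformly one of the $2^b$ colors that have $k$ tokens, and pair the servers with these tokens. Whenever a request is not covered, send a server whose token is at the request. The sum of the distances between servers and their tokens starts below $2kD$. It grows by at most the distance these tokens travel, and it drops by the cost of each server move. The tokens move independently of the chosen color, so the expected cost is at most
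\[
2kD+9K/2^b\le O(\log^2k)(\OPT+kD).
\]
There are $O(k^2)$ tokens and at most $n(H+1)$ nodes, so each request takes polynomial time.
\end{proof}

\begin{remark}
By a standard argument, any polylogarithmic ratio requires $\log_2k-O(\log\log k)$ random bits. An algorithm with $b$ bits is a mixture of at most $2^b$ deterministic ones. On the uniform metric with $k+1$ points, proceed in rounds, each requesting the at most $2^b$ points that these algorithms leave uncovered when the round begins. Each algorithm pays once per round, and the optimum pays at most once per $k$ requests. So the ratio is at least $k/2^b$.
\end{remark}

Sections~\ref{sec:tokens}, \ref{sec:colors} and~\ref{sec:frac} prove Propositions~\ref{prop:tokens}, \ref{prop:colors} and~\ref{prop:frac}, respectively. Appendix~\ref{ap:ellipsoid} deals with numerical precision.

\section{Barely fractional \texorpdfstring{$k$}{k}-server by counters}\label{sec:tokens}

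\propTokens*

\begin{proof}
When $z=z(t)$ is revealed, we make two passes over the non-root nodes.
\begin{enumerate}
\item From the bottom up: while $h_u\ge\bar z_u+1$, move a token from $u$ to $p(u)$.
\item From the top down: while $h_u\le\bar z_u-1$, move a token from $p(u)$ to $u$.
\end{enumerate}
A move on the edge above $u$ changes only $h_u$, and it reduces $|h_u-\bar z_u|$ by exactly $1$. So there are at most $N$ moves on this edge, and each move decreases the potential $\|h-\bar z\|$ by its own length. The potential starts at $\|\bar z(0)\|\le2ND$ by \eqref{eq:levels}, and it grows by at most $\|\bar z(t)-\bar z(t-1)\|$ when $z(t)$ is revealed. This gives the distance bound. Once the second pass has treated $u$, we have $h_u>\bar z_u-1\ge z_u-2$. The inequality $h_r>z_r-2$ always holds.

It remains to check that a token is available whenever we need one. A node $u$ holds a token exactly when $h_u>\sum_{v\in C_u}h_v$. Once the first pass has treated $v$, we have $h_v<\bar z_v+1=\max\{z_v,1\}$ for the rest of the step, that is,
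\begin{equation}\label{eq:below}
h_v<z_v\quad\text{or}\quad h_v=0 .
\end{equation}
When the first pass takes a token from $u$, we have $h_u\ge\max\{z_u,1\}$. By \eqref{eq:below}, the sum $\sum_{v\in C_u}h_v$ is zero or less than $z_u$, so it is less than $h_u$. When the second pass takes a token from $p=p(u)$, we have $\bar z_u\ge1$ and hence $h_u\le z_u-2$. Applying \eqref{eq:below} to the siblings of $u$ gives $\sum_{v\in C_p}h_v\le z_p-2<h_p$, as $p$ is the root or has already been treated.
\end{proof}

\section{Barely random \texorpdfstring{$k$}{k}-server by colors}\label{sec:colors}

\propColors*

\begin{proof}
Let $p=p(v)$. Before the move, all color counts at $v$ lie in some set $\{a,a+1\}$. The move changes one of them by $1$ and affects the counts of no other node. If $v$ is no longer balanced, there are colors $i,j$ such that $(h_v^i,h_v^j)$ equals $(a+2,a)$ or $(a+1,a-1)$, while all other counts at $v$ remain in $\{a,a+1\}$. Replacing an $i$-token by a $j$-token in the subtree of $v$ thus balances $v$.

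Start at $v$, and step down to a child with $h^i>h^j$ as long as one exists. The last node has $h^i>h^j$ and none of its children does, so it holds an $i$-token.

Next start at $p$, and step down to a child with $h^j>h^i$ as long as one exists. This walk avoids $v$. If it leaves $p$, its last node holds a $j$-token by the same reasoning. If it stays at $p$, then $\sum_{u\in C_p}(h_u^i-h_u^j)\ge h_v^i-h_v^j=2$ while $h_p^i-h_p^j\le1$, so $p$ itself holds a $j$-token.

Exchange these two tokens. Counts change only at the nodes of the two walks other than $p$. The node $v$ becomes balanced. Each of the others was balanced, so its counts $h^i$ and $h^j$ differed by exactly $1$, and the exchange just swaps them. Both tokens lie in the subtree of $p$, so each travels at most $2w_p=4w_v$.
\end{proof}

\section{A fractional algorithm in polynomial time}\label{sec:frac}

\propFrac*

\paragraph{The polyhedron.} Each node $u$ has \emph{slots} $(u,j)$ for $1\le j\le|L_u|$. For an inner node $u$, let $\chi_u$ be the set of all slots of its children, so that $|\chi_u|=|L_u|$. A vector $x$ assigns a real number to each slot, and we write $x(S)$ for its sum over a set $S$ of slots. Let $P$ be the set of all $x$ such that $x_{rj}=1$ for $j\le k$, $x_{rj}=M+1$ for $j>k$, and
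\begin{equation}\label{eq:P}
x(S)\ge\sum_{i\le|S|}x_{ui}\qquad\text{for all inner nodes $u$ and all }S\subseteq\chi_u .
\end{equation}
A set $S$ is \emph{tight} if \eqref{eq:P} holds with equality. Let $P_0\subseteq P$ consist of those $x$ for which every sequence $x_{u1},x_{u2},\dots$ is nondecreasing and every $\chi_u$ is tight.

Taking $S$ to be a singleton shows, by induction from the root, that all entries of $x\in P$ are at least $1$. Taking the complement of a singleton shows that all entries of $x\in P_0$ are at most $M+1$. Hence each $x\in P_0$ defines a leaf measure of mass $kM$ by
\[
z_u=\sum_j(M+1-x_{uj}).
\]
We \emph{encode} a configuration $\Ccal$ by setting $y_{uj}=1$ for $j\le|\Ccal\cap L_u|$ and $y_{uj}=M+1$ otherwise. Then $y\in P_0$, because the entries of $u$ are the entries of its children in sorted order.

\paragraph{The projection.} Given $x\in P_0$ and a request $\rho$, define
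\begin{equation}\label{eq:proj}
x^*=\argmin_{\xi\in P,\ \xi_{\rho1}\le2}\Phi(\xi\,\|\,x),\qquad
\Phi(\xi\,\|\,x)=\sum_{u\ne r}w_u\sum_j\Big(\xi_{uj}\ln\frac{\xi_{uj}}{x_{uj}}-\xi_{uj}+x_{uj}\Big).
\end{equation}
Each summand is nonnegative, strictly convex and coercive in $\xi_{uj}$, and it vanishes at $\xi_{uj}=x_{uj}$. The feasible set is closed, convex and nonempty, so $x^*$ exists and is unique.

\begin{lemma}\label{lem:conserve}
The projection $x^*$ lies in $P_0$.
\end{lemma}

\begin{proof}
Suppose $x^*_{ui}>x^*_{u,i+1}$, so that $u$ is neither the root nor a leaf. Swapping these two entries preserves feasibility. It does not increase $\Phi$, because $x_{ui}\le x_{u,i+1}$. This contradicts uniqueness, so the entries of every node are sorted.

Fix an inner node $u$. By sortedness, the nonnegative function $S\mapsto x^*(S)-\sum_{i\le|S|}x^*_{ui}$ on subsets of $\chi_u$ is submodular. Its zeros are therefore closed under union, and some tight set $S$, possibly empty, contains all the others. Any entry of $x^*$ in $\chi_u\setminus S$ can be lowered slightly without losing feasibility, so by optimality $x^*\le x$ on these slots. Likewise, for $u\ne r$ and $i>|S|$ the entry $x^*_{ui}$ can be raised slightly, so $x^*_{ui}\ge x_{ui}$. For $u=r$ this holds with equality. Using $x\in P_0$ in the middle step, we get
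\[
x^*(\chi_u\setminus S)\le x(\chi_u\setminus S)\le\sum_{i>|S|}x_{ui}\le\sum_{i>|S|}x^*_{ui}.
\]
Adding the equality for $S$ shows that $\chi_u$ is tight for $x^*$.
\end{proof}

Let $z$ and $z^*$ be the leaf measures of $x$ and $x^*$. Let $y$ encode any configuration containing $\rho$, and put
\[
\Delta=\Phi(y\,\|\,x)-\Phi(y\,\|\,x^*).
\]
The next lemma is the main step of the analysis.

\begin{lemma}\label{lem:test}
If $f\in[0,1]^V$ satisfies $f_r=1$ and $f_v\le f_{p(v)}$ for all $v\ne r$, then
\[
\sum_{u\ne r}w_uf_u(z_u-z^*_u)\le2\Delta .
\]
\end{lemma}

\begin{proof}
Consider the test point
\[
\xi_{uj}=y_{uj}+\frac{1-f_u}2\,x^*_{uj}.
\]
It agrees with $y$ at the root, and $\xi_{\rho1}\le1+\frac12\cdot2=2$. It satisfies \eqref{eq:P} because $y$ and $x^*$ do, and the nonnegative factor $(1-f)/2$ is at least as large at a child as at its parent. So $\xi$ is feasible in \eqref{eq:proj}, and first-order optimality gives $\sum_{u\ne r}w_u\sum_j(\xi_{uj}-x^*_{uj})\ln(x^*_{uj}/x_{uj})\ge0$. Rearranging, and using $a\ln(a/c)\ge a-c$,
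\[
\sum_{u\ne r}w_u\sum_jy_{uj}\ln\frac{x^*_{uj}}{x_{uj}}
\ \ge\ \sum_{u\ne r}w_u\frac{1+f_u}2\sum_jx^*_{uj}\ln\frac{x^*_{uj}}{x_{uj}}
\ \ge\ \sum_{u\ne r}w_u\frac{1+f_u}2\,(z_u-z^*_u).
\]
By \eqref{eq:levels}, $\sum_{u\ne r}w_u(z_u-z^*_u)=0$. Hence the left-hand side equals $\Delta$, and the right-hand side equals $\frac12\sum_{u\ne r}w_uf_u(z_u-z^*_u)$.
\end{proof}

We now choose $f$ so as to bound the movement. Let $\Lambda=\ln(1+kM)$ and
\[
\Psi(z)=\sum_{u\ne r}\kappa_uw_u\int_0^{z_u}\ln(1+a)\,da,
\]
where $\kappa_u=1$ for leaves and $\kappa_u=3/2$ for inner nodes. By \eqref{eq:levels}, $0\le\Psi\le3\Lambda kMD$.

\begin{lemma}\label{lem:depth}
We have $\|\bar z^*-\bar z\|\le64\Lambda\Delta+16\big(\Psi(z^*)-\Psi(z)\big)$.
\end{lemma}

\begin{proof}
Let $\delta=z^*-z$, and consider the leaf measures $z^s=z+s\delta$ for $s\in[0,1]$. Fix $s$ and put $\lambda_u=\ln(1+z^s_u)$, so that $0\le\lambda_u\le\lambda_{p(u)}\le\lambda_r=\Lambda$. Define
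\[
A=\sum_{u\,:\,z^s_u>1}w_u|\delta_u|,\qquad
B=\sum_{u\ne r}w_u(\lambda_{p(u)}-\lambda_u)|\delta_u| .
\]
Since $\delta_r=0$, we have $\|\bar z^*-\bar z\|=\int_0^1A\,ds$. It suffices to prove that $A\le16B$ and $B\le4\Lambda\Delta+\frac d{ds}\Psi(z^s)$.

\emph{Bound on $A$.} Let $p$ be an inner node with $z^s_p>1$. Call a child $v$ \emph{light} if $z^s_v\le z^s_p/2$. A light child has $\lambda_p-\lambda_v\ge\ln\frac43>\frac14$. At most one child is not light, and $\delta_p=\sum_{v\in C_p}\delta_v$, so
\[
\sum_{v\in C_p}|\delta_v|\le|\delta_p|+2\sum_{v\in C_p\text{ light}}|\delta_v|
\le|\delta_p|+8\sum_{v\in C_p}(\lambda_p-\lambda_v)|\delta_v| .
\]
Multiply by $w_v=w_p/2$ and sum over all such $p$. As $z^s_v>1$ implies $z^s_{p(v)}>1$, we obtain $A\le A/2+8B$.

\emph{Bound on $B$.} Let $f_r=1$. For $u\ne r$, let $f_u=\lambda_u/\Lambda$ if $\delta_u>0$, and $f_u=\lambda_{p(u)}/\Lambda$ otherwise. Then $f_v\le\lambda_{p(v)}/\Lambda\le f_{p(v)}$, so Lemma~\ref{lem:test} applies. For either sign of $\delta_u$,
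\[
(\lambda_{p(u)}-\lambda_u)|\delta_u|=-2\Lambda f_u\delta_u+(\lambda_u+\lambda_{p(u)})\delta_u .
\]
Multiplying by $w_u$ and summing gives $B\le4\Lambda\Delta+\sum_{u\ne r}w_u(\lambda_u+\lambda_{p(u)})\delta_u$. Since $\sum_{v\in C_p}w_v\delta_v=w_p\delta_p/2$ and $\delta_r=0$, the last sum equals $\sum_{u\ne r}\kappa_uw_u\lambda_u\delta_u=\frac d{ds}\Psi(z^s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frac}]
Let $x(0)$ encode $\Ccal(0)$, and set $\epsilon=1/(400kM^2nD)$. On request $\rho(t)$, let $x^*$ be the projection of $x(t-1)$. Lemma~\ref{lem:compute} in the appendix computes a point $x(t)\in P_0$ with $x_{\rho(t)1}(t)\le2$ whose entries are within $\epsilon$ of those of $x^*$. The encoding length of $x(t)$ is polynomial and does not grow with $t$, so each request takes polynomial time. We output the leaf measure $z(t)$ of $x(t)$, which has $z_{\rho(t)}(t)\ge M-1$.

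Let $y(t)$ encode the configuration of an optimal offline solution at time $t$. Apply Lemma~\ref{lem:depth} with $y=y(t)$, and then replace $x^*$ by $x(t)$. On $P_0$, the three terms involving $x^*$ are Lipschitz in each entry of node $u$, with constants $w_u$, $64\Lambda Mw_u$ and $24\Lambda w_u$. As $\sum_{u\ne r}w_u|L_u|\le2nD$ and $1\le\Lambda\le kM$, the replacement costs at most $89\Lambda M\cdot2nD\epsilon\le\frac12$. Thus
\begin{align*}
\|\bar z(t)-\bar z(t-1)\|\le{}&64\Lambda\Big(\Phi\big(y(t)\,\|\,x(t-1)\big)-\Phi\big(y(t)\,\|\,x(t)\big)\Big)\\
&+16\Big(\Psi(z(t))-\Psi(z(t-1))\Big)+\tfrac12 .
\end{align*}
Let $c_t$ be the offline cost at time $t$. The number of slots of $u$ on which $y(t)$ and $y(t-1)$ differ is at most the number of offline servers crossing the edge above $u$. Each such entry changes by $M$, and $|\partial\Phi/\partial y_{uj}|=w_u|\ln(y_{uj}/x_{uj})|\le w_u\ln(M+1)$. Hence
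\[
\Phi\big(y(t)\,\|\,x(t-1)\big)\le\Phi\big(y(t-1)\,\|\,x(t-1)\big)+M\ln(M+1)\,c_t .
\]
Summing over $t$, and using $\Phi\ge0$ and $\Phi(y(0)\,\|\,x(0))=0$, we conclude that
\[
\sum_{t=1}^T\|\bar z(t)-\bar z(t-1)\|\le64\Lambda M\ln(M+1)\,\OPT+48\Lambda kMD+\frac T2 .
\]
Both $\Lambda$ and $\ln(M+1)$ are $O(\log k)$.
\end{proof}

\appendix

\section{Ellipsoid method}\label{ap:ellipsoid}

We use two standard deterministic results. Running times count oracle calls and are polynomial in the dimension and the encoding lengths of the data. Balls and distances are Euclidean.

\begin{theorem}[{\cite[Theorems 4.3.13 and 6.4.9]{GLS88}}]\label{th:gls}\leavevmode
\begin{enumerate}
\item[(a)] Let $\Kcal\subseteq\R^\nu$ be a compact convex set given by a membership oracle, a ball that it contains, and a ball that contains it. Let $F\colon\R^\nu\to\R$ be convex and given by an oracle that evaluates it to any requested precision. For rational $\eta>0$, one can find in polynomial time a rational point $\hat\xi$ within distance $\eta$ of $\Kcal$ such that $F(\hat\xi)\le F(\xi)+\eta$ whenever the ball of radius $\eta$ around $\xi$ lies in $\Kcal$.
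\item[(b)] Let a nonempty polytope be given by a separation oracle and a bound $\varphi$ on the encoding length of each of its defining rational inequalities. One can find a rational point of the polytope in time polynomial in the dimension and $\varphi$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:compute}
Given a rational $x\in P_0$, a request $\rho$ and an integer $1/\epsilon\ge1$, one can compute a rational $x'\in P_0$ with $x'_{\rho1}\le2$ and $\|x'-x^*\|_\infty\le\epsilon$. The time is polynomial in $n$, $\log D$, $\log(1/\epsilon)$ and the encoding length of $x$. The encoding length of $x'$ is polynomial in $n$, $\log D$ and $\log(1/\epsilon)$ alone.
\end{lemma}

\begin{proof}
The variables are the $\nu=nH$ non-root slots. The constraints \eqref{eq:P} can be separated by sorting, since for each size of $S$ it suffices to test the smallest entries of $\chi_u$.

Let $\Kcal$ be the feasible set of \eqref{eq:proj} intersected with $[1,M+2]^\nu$. It contains $x^*$ and lies in the ball of radius $R=\nu(M+2)$ around the origin. Let $y$ encode a configuration containing $\rho$, and put $a_{uj}=y_{uj}+\operatorname{depth}(u)/(2H)$. Then $a$ satisfies \eqref{eq:P} with slack at least $|S|/(2H)$, and $a_{\rho1}=3/2$. So $\Kcal$ contains the ball of radius $\gamma=1/(4H)$ around $a$.

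Let $F$ be $\Phi(\cdot\,\|\,x)$ with each summand continued linearly outside $[1,M+2]$. It is convex and $G$-Lipschitz for $G=\nu D(M+2)$, and it can be evaluated in time polynomial in the number of bits requested. On $\Kcal$ its second derivatives are at least $1/(M+2)$, so
\begin{equation}\label{eq:strong}
\|\xi-x^*\|_2^2\le2(M+2)\big(F(\xi)-F(x^*)\big)\qquad\text{for all }\xi\in\Kcal .
\end{equation}
Apply Theorem~\ref{th:gls}(a) with $\eta\le\gamma$. By convexity, the ball of radius $\eta$ around $x^*+(\eta/\gamma)(a-x^*)$ lies in $\Kcal$. Hence the output $\hat\xi$ is within $\eta$ of a point $\xi\in\Kcal$ with
\[
F(\xi)-F(x^*)\le(1+G+2GR/\gamma)\,\eta .
\]
By \eqref{eq:strong}, a suitable $\eta=\epsilon^2/\mathrm{poly}(n,D)$ ensures $\|\hat\xi-x^*\|_2\le\epsilon/4$. Round each entry of $\hat\xi$ to the nearest multiple of $\epsilon/2$, obtaining $\hat x$ with $\|\hat x-x^*\|_\infty\le\epsilon/2$.

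By Lemma~\ref{lem:conserve}, the polytope $\{\xi\in P_0:\xi_{\rho1}\le2,\ \|\xi-\hat x\|_\infty\le\epsilon/2\}$ contains $x^*$. Let $x'$ be the point of it found by Theorem~\ref{th:gls}(b). The inequalities defining this polytope have encoding length polynomial in $n$, $\log D$ and $\log(1/\epsilon)$, whatever that of $x$. So the same bound holds for the time of this last step, and hence for the length of $x'$.
\end{proof}

\end{document}
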